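\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}
\newcommand{\Pn}{\mathrm{P}_{\mathrm{nai}}}
\newcommand{\wS}{\widehat{S}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[A short proof of property $\Pn$]{A Short Proof that Relatively Hyperbolic Groups have Property $\Pn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arzhantseva and Minasyan that a non-elementary properly relatively hyperbolic group without non-trivial finite normal subgroups has property $\Pn$, and so is $C^*$-simple.
\end{abstract}

\maketitle

\section{Introduction}

The left translations $\lambda(g)$ of a discrete group $G$ generate a $C^*$-algebra of operators on $\ell^2(G)$, the {\it reduced $C^*$-algebra} $C^*_r(G)$. It carries a normalized trace $\tau$ which vanishes on $\lambda(g)$ for $g\neq 1$. One calls $G$ {\it $C^*$-simple} when this algebra is simple.

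The first examples, found by Powers \cite{powers}, were the non-abelian free groups. Bekka, Cowling and de la Harpe \cite{BCH} showed that simplicity, and also uniqueness of the normalized trace, follow from an algebraic condition.

\begin{defn}
A group $G$ has {\it property $\Pn$} if to each finite set $F\subseteq G\setminus\{1\}$ one can assign an element $g\in G$ of infinite order so that the natural homomorphisms $\langle f\rangle*\langle g\rangle\to G$, $f\in F$, are all injective.
\end{defn}

Our aim is to simplify the proof of the following result. Relative hyperbolicity is meant in the sense of Osin \cite{RHG}, so the group need not be finitely generated and the family of subgroups may be infinite. {\it Non-elementary} means not virtually cyclic.

\begin{thm}[Arzhantseva--Minasyan \cite{AM}]\label{thm:main}
Suppose that a non-elementary group $G$ is hyperbolic relative to a family $\Hl$ of proper subgroups and has no non-trivial finite normal subgroups. Then $G$ has property $\Pn$.
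\end{thm}

\begin{cor}[\cite{AM}]
For a non-elementary group $G$, hyperbolic relative to proper subgroups, these conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is $C^*$-simple;
\item[(ii)] $\tau$ is the only normalized trace on $C^*_r(G)$;
\item[(iii)] every conjugacy class of $G$ other than $\{1\}$ is infinite;
\item[(iv)] every finite normal subgroup of $G$ is trivial.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, (iv) gives $\Pn$. This yields (i) and (ii) by \cite{BCH}, and (iii) because the conjugates $g^nfg^{-n}$ are distinct in $\langle f\rangle*\langle g\rangle$. Conversely, a finite normal subgroup $N\ne\{1\}$ violates (iii). It also gives a central projection $e=|N|^{-1}\sum_{h\in N}\lambda(h)\neq 0,1$, hence a proper non-zero ideal and a second normalized trace $x\mapsto |N|\tau(ex)$.
\end{proof}

The proof of Theorem \ref{thm:main} in \cite{AM} has three stages. The peripheral structure is enlarged, using \cite{ESBG}, until the elements of $F$ are parabolic. A hyperbolic element generating its own maximal elementary subgroup is taken from \cite[Lemma 3.8]{SQ}. Relations are then excluded by estimating components of cycles. Abbott and Dahmani \cite{AD} extended the theorem to acylindrically hyperbolic groups. Their corresponding stages are a cone-off construction, an inductive construction of an axis escaping the quasi-fixed sets, and a local-to-global argument for quasi-geodesics. Related free products are obtained by random walks in \cite{AH}.

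The proof below dispenses with all three stages. We keep one action on a hyperbolic space and find an open set $U$ which is moved off itself by every non-trivial power of every $f\in F$. A high power of {\it any} loxodromic element with both fixed points in $U$ then serves as $g$. Elements of finite order, parabolic elements and hyperbolic elements are treated together, by a single metric estimate. Relative hyperbolicity is used only to supply the action, so the argument also proves property $\Pn$ in the generality of \cite{AD}.

The ingredients have clear precedents. Ping-pong on a boundary is the method of \cite{BCH}. Lemma \ref{lem:finite} is a version, for non-proper spaces, of the classical fact that a Kleinian group acts discontinuously off its limit set; compare \cite[Lemma 3.6]{Acyl} and the end of the proof of \cite[Prop.~1.3]{AD}. Lemma \ref{lem:free} expresses topological freeness, which is known for acylindrical actions \cite[Prop.~0.3]{AD} (see also \cite{Ryb}). Our proof of it adapts an argument of Gelander \cite{Gel}, who also played ping-pong with wandering open sets, for convergence groups on compact metrizable spaces. The contribution of this note is to observe that the first lemma has a very short proof and implies the second, and that nothing more is needed for Theorem~\ref{thm:main}.

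\section{Hyperbolic spaces and relatively hyperbolic groups}

Let $(S,d)$ be a geodesic metric space with a base point $o$. Put $|x|=d(o,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. The space is {\it hyperbolic} if, for some $\delta\geq0$,
\begin{equation}\label{eq:hyp}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta\qquad\text{for all }x,y,z\in S.
\end{equation}
Adding the Gromov boundary gives a Hausdorff space $\wS=S\cup\partial S$, possibly non-compact, in which $S$ is dense. Isometries of $S$ extend to homeomorphisms of $\wS$. The {\it limit points} of a group $H$ acting by isometries are the points of $\partial S$ in the closure of $Ho$. An isometry $g$ is {\it loxodromic} if $n\mapsto g^no$ is a quasi-isometric embedding of $\Z$. It then fixes exactly two points $g^+,g^-$ of $\partial S$. Loxodromic isometries are {\it independent} if their pairs of fixed points are disjoint.

We use four textbook facts about hyperbolic spaces.

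\begin{lem}[\cite{Gro}, \S\S 8.1--8.2; \cite{DSU}, \S 3.4 and Ch.~6]\label{lem:basic}
Let $S$ be hyperbolic and $\xi\in\partial S$.
\begin{itemize}
\item[(a)] For every $R$ there is a neighbourhood $U$ of $\xi$ such that $(x|y)\ge R$ for all $x,y\in U\cap S$.
\item[(b)] If $\xi$ is not in the closure of $Y\subseteq S$, there are $C>0$ and a neighbourhood $U$ of $\xi$ such that $(x|y)\le C$ for all $x\in U\cap S$, $y\in Y$.
\item[(c)] If $g$ is loxodromic and $U^\pm$ are neighbourhoods of $g^\pm$, then $g^n(\wS\setminus U^-)\subseteq U^+$ and $g^{-n}(\wS\setminus U^+)\subseteq U^-$ for all large $n$. In particular, $g^n\eta\to g^+$ for every $\eta\ne g^-$.
\item[(d)] A cyclic group has at most two limit points. A group without loxodromic elements has at most one.
\end{itemize}
\end{lem}

Parts (a) and (b) hold because \eqref{eq:hyp} extends to $\wS$, possibly with a larger $\delta$, and the sets $\{x:(x|\xi)>r\}$ form a neighbourhood base at $\xi$.

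A group $G$ is {\it hyperbolic relative to} $\Hl$ if it is obtained from $\ast_{\lambda}H_\lambda$ by adding a finite set $X$ of generators and finitely many relators, and the resulting relative Dehn function is linear \cite{RHG}. Only the following standard consequence will be used. It holds whether or not $G$ has finite normal subgroups.

\begin{lem}[Osin]\label{lem:action}
A non-elementary group $G$, hyperbolic relative to proper subgroups, acts by isometries on a hyperbolic space $S$ with infinitely many pairwise independent loxodromic elements, and so that
\begin{itemize}
\item[$(*)$] for each $\varepsilon>0$ there is $R>0$ such that, whenever $d(x,y)\ge R$, only finitely many elements of $G$ move both $x$ and $y$ by at most $\varepsilon$.
\end{itemize}
\end{lem}

If only finitely many $H_\lambda$ are non-trivial, take the Cayley graph of $G$ with respect to $X\cup\bigcup_\lambda H_\lambda$. It is hyperbolic \cite[Cor.~2.54]{RHG}, and the action on it is acylindrical and non-elementary \cite[Prop.~5.2]{Acyl}, \cite[\S 2]{ICM}. Acylindricity is $(*)$ with a uniform bound on the number of elements, and non-elementarity gives the independent loxodromic elements \cite[Thm.~1.1]{Acyl}.

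If infinitely many $H_\lambda$ are non-trivial, those absent from the relators split off as free factors. Thus $G$ is a free product of two infinite groups, and we take its Bass--Serre tree. Here $(*)$ holds because edge stabilizers are trivial and, for large $R$, each element in question sends a middle edge of $[x,y]$ into $[x,y]$.

For finitely generated groups one may instead start from Bowditch's definition \cite{Bow}, by a properly discontinuous action on a proper hyperbolic space. Then $(*)$ is immediate.

\section{Proof of the main result}

Let $G$ be a group with no non-trivial finite normal subgroups, acting on $S$ as in Lemma \ref{lem:action}. Write $L\subseteq\partial S$ for the set of points $a^+$, where $a\in G$ is loxodromic. This set is infinite and $G$-invariant. Open sets and closures are taken in $\wS$.

\begin{lem}\label{lem:finite}
Let $A=A^{-1}\subseteq G$, and let $\xi\in\partial S$ lie outside the closure of $Ao$. Then $\xi$ has an open neighbourhood $U$ such that $hU\cap U=\emptyset$ for all but finitely many $h\in A$.
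\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(b), there are $C>0$ and an open set $U\ni\xi$ with $(x|ho)\le C$ for all $x\in U\cap S$ and $h\in A$. Let $R$ be given by $(*)$ for $\varepsilon=6C+4\delta$. By Lemma \ref{lem:basic}(a), we may shrink $U$ so that $(x|y)\ge R$ for all $x,y\in U\cap S$. Fix $z\in U\cap S$. Since $|z|=(z|z)\ge R$, a geodesic $[o,z]$ contains a point $p$ with $|p|=R$. Then $(p|z)=R$, so $(p|x)\ge R-\delta$ for all $x\in U\cap S$ by \eqref{eq:hyp}.

Suppose that $h\in A$ and $hU\cap U\ne\emptyset$. As $S$ is dense, there is $x\in S$ with $x,hx\in U$. Expanding the two products gives
$$|ho|=(x|h^{-1}o)+(hx|ho)\le 2C.$$
Hence $h$ changes distances to $o$ by at most $2C$, and $(hp|hx)\ge(p|x)-2C\ge R-\delta-2C$. Since also $(p|hx)\ge R-\delta$, inequality \eqref{eq:hyp} gives $(p|hp)\ge R-2\delta-2C$. Therefore
$$d(p,hp)=|p|+|hp|-2(p|hp)\le 6C+4\delta.$$
So $h$ moves both $o$ and $p$ by at most $\varepsilon$, and $(*)$ leaves finitely many choices for $h$.
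\end{proof}

\begin{lem}\label{lem:free}
If an open set $U$ meets $L$ and $h\in G$ fixes $U\cap L$ pointwise, then $h=1$.
\end{lem}

\begin{proof}
Choose a loxodromic $a\in G$ with $a^+\in U$, and let $K\le G$ be the pointwise stabilizer of three distinct points of $L\setminus\{a^-\}$. It has no loxodromic elements, so by Lemma \ref{lem:basic}(d) one of the three points is not a limit point of $K$. Since $K$ fixes that point, Lemma \ref{lem:finite} with $A=K$ shows that $K$ is finite.

Each $\eta\in L\setminus\{a^-\}$ is fixed by $h_n=a^{-n}ha^n$ for all large $n$, because eventually $a^n\eta\in U\cap L$. In particular $h_n\in K$ for large $n$, so some $k\in K$ equals $h_n$ for infinitely many $n>0$. This $k$ fixes $L\setminus\{a^-\}$ pointwise, and hence, being a permutation of $L$, acts trivially on $L$. The kernel of the action of $G$ on $L$ is a normal subgroup contained in $K$, so it is trivial. Thus $k=1$, and $h=1$.
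\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F\subseteq G\setminus\{1\}$ be finite and put $A=\bigcup_{f\in F}\langle f\rangle$. By Lemma \ref{lem:basic}(d), the closure of $Ao$ contains only finitely many points of $L$. So Lemma \ref{lem:finite} gives an open set $U$ meeting $L$ such that
\begin{equation}\label{eq:ping}
hU\subseteq \wS\setminus U
\end{equation}
for all but finitely many $h\in A\setminus\{1\}$. If $h$ is one of the exceptions, it moves some $\eta\in U\cap L$ by Lemma \ref{lem:free}. Replace $U$ by a smaller open neighbourhood of $\eta$ which is disjoint from its image under $h$. This removes an exception and creates none. After finitely many steps, $U$ still meets $L$ and \eqref{eq:ping} holds for every $h\in A\setminus\{1\}$.

Choose loxodromic elements $a,b\in G$ with $a^+\in U$ and $b^\pm\ne a^-$; of two independent elements, at least one can serve as $b$. By Lemma \ref{lem:basic}(c), for large $m$ both fixed points $a^mb^\pm$ of $a^mba^{-m}$ lie in $U$. By the same statement, a high power $g$ of $a^mba^{-m}$ satisfies
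\begin{equation}\label{eq:pong}
g^n(\wS\setminus U)\subseteq U\qquad\text{for all }n\ne0.
\end{equation}
Being loxodromic, $g$ has infinite order.

Let $f\in F$. An element of $\langle f\rangle*\langle g\rangle$ which is not conjugate into a factor is conjugate to a word $g^{n_0}h_1g^{n_1}\cdots h_rg^{n_r}$ with all $n_i\neq0$ and all $h_i\in\langle f\rangle\setminus\{1\}$. By \eqref{eq:ping} and \eqref{eq:pong}, this word maps the non-empty set $\wS\setminus U\supseteq fU$ into $U$, so it is non-trivial in $G$. Hence $\langle f\rangle*\langle g\rangle\to G$ is injective.
\end{proof}

\end{document}
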